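\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\title{Non-algebraic Anosov actions without measurable rank one factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every rank $k\ge 2$, we show that a generic time change of a product of transitive Anosov flows is mixing and that all of its nonzero elements are K-automorphisms. The Katok--Spatzier conjecture therefore fails even when measurable rank one factors are excluded. We also construct real analytic Cartan actions with these properties which are not orbit equivalent to any totally Anosov action, answering a question of Vinhage.
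\end{abstract}

\maketitle

\section{Introduction}

Anosov flows and diffeomorphisms come in large families, whereas hyperbolic actions of higher-rank abelian groups tend to be rigid. Katok and Spatzier proved cocycle rigidity and local rigidity for the standard algebraic examples \cite{KS94,KS97}. Global classification theorems followed, including those of Kalinin and Spatzier \cite{KalSp} and Spatzier and Vinhage \cite{SV} for totally Cartan actions, and of Rodriguez Hertz and Wang \cite{RHW} on nilmanifolds.

These theorems combine a hyperbolicity assumption with an irreducibility assumption, and each of the two comes in several strengths. We begin with hyperbolicity. Throughout, $k\ge2$, phase spaces and their finite covers are closed connected manifolds, and actions are locally free and $C^\infty$ unless we say otherwise.

\begin{definition}
Let $\alpha:\R^k\curvearrowright X$ have orbit foliation $\mc O$. An element $a\in\R^k$ is \emph{Anosov} if there is a continuous $\alpha$-invariant splitting $TX=E^s_a\oplus T\mc O\oplus E^u_a$ such that the flow $r\mapsto\alpha(ra)$ contracts $E^s_a$ and expands $E^u_a$ at uniform exponential rates. The action is \emph{Anosov} if such an element exists, and \emph{totally Anosov} if such elements are dense.

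An Anosov action is \emph{Cartan} if $TX$ is the direct sum of $T\mc O$ and line bundles, each of which is an intersection of bundles $E^s_a$. It is \emph{totally Cartan} if it is also totally Anosov. It is \emph{cone transitive} if $\alpha(C)x$ is dense for some $x$ and some open cone $C$ such that $\overline C\setminus\{0\}$ consists of Anosov elements.
\end{definition}

Irreducibility is expressed through factors, and its strength depends on the category in which they are taken.

\begin{definition}
Let $L=\ker\sigma$ be a hyperplane in $\R^k$. A \emph{rank one factor with kernel $L$} is a flow $\psi$ on a nontrivial space $Y$, together with a map $\pi:X\to Y$ satisfying $\pi\circ\alpha(a)=\psi_{\sigma(a)}\circ\pi$. The factor is
\begin{itemize}
\item $C^r$, for $r\ge1$, if $\psi$ is a $C^r$ flow without fixed points and $\pi$ is a $C^r$ submersion,
\item \emph{continuous} if $Y$ is a compact metric space, $\psi$ and $\pi$ are continuous, and $\pi$ is onto,
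\item \emph{measurable}, with respect to an invariant probability $\mu$, if $\pi$ is a factor map of probability preserving actions.
\end{itemize}
\end{definition}

A measurable rank one factor with kernel $L$ exists exactly when $L$ does not act ergodically.

The expected models are the \emph{algebraic} actions, which are actions by affine maps on double coset spaces of a Lie group by a compact subgroup and a lattice \cite[Definition 1.3]{Vin}. The growth of their derivatives is governed by finitely many linear functionals, so an algebraic Anosov action is totally Anosov. For $\R^k$, the classical conjecture reads as follows.

\begin{conjecture}[Katok--Spatzier]\label{conj}
A transitive Anosov $\R^k$-action with no $C^\infty$ rank one factor on any finite cover is, up to a finite cover, $C^\infty$ conjugate to an algebraic action.
\end{conjecture}

Vinhage \cite{Vin} disproved this. Starting from two continuously accessible Anosov flows on $3$-manifolds, he built a time change of their product which is Anosov, is not homogeneous, and has no $C^1$ rank one factor. Maldonado and Son \cite{MS} recently obtained the same conclusion for any two transitive Anosov flows on $3$-manifolds. To our knowledge theirs is the strongest result in this direction.

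Both theorems exclude only differentiable factors. In \cite[Section 6]{Vin}, Vinhage considers repairing the conjecture by excluding continuous or measurable factors, and states the expectation that his examples survive this change. Both theorems also produce actions with the same orbits as a totally Cartan action, and \cite[Question 3]{Vin} asks whether every cone transitive Cartan action has a totally Cartan time change. We confirm the expectation and answer the question in the negative. Our examples have the following property.

\begin{definition}
An action $\alpha:\R^k\curvearrowright(X,\mu)$ is \emph{totally Kolmogorov} if it is mixing as $a\to\infty$ in $\R^k$, and $\alpha(a)$ is a K-automorphism for every $a\ne0$.
\end{definition}

Every nonzero element of such an action is ergodic, so $\R^k$ acts faithfully on every nontrivial measurable factor. If $\mu$ has full support, the same is true of continuous factors. This rules out factors of every rank less than $k$.

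Let $f^i$ be a transitive Anosov flow on $Y_i$, for $1\le i\le k$. The \emph{product action} is
\[
\alpha_0(t)x=(f^1_{t_1}x_1,\dots,f^k_{t_k}x_k),\qquad x\in X=Y_1\times\dots\times Y_k .
\]
A time change $\alpha$ of $\alpha_0$ is described by the matrix function $B:X\to\GL(k,\R)$ relating the generators of the two actions (Lemma \ref{lem:tc}), and we topologize time changes through $B$. If each $\nu_i$ is the equilibrium state of a H\"older potential for $f^i$, the normalization of $|\det B|\,\nu_1\times\dots\times\nu_k$ is $\alpha$-invariant. We call it a \emph{Gibbs measure} of $\alpha$. Gibbs measures have full support, and one of them is a smooth volume if the flows preserve smooth volumes.

\begin{theorem}\label{thm:generic}
Let $\alpha_0$ be a product of $k\ge2$ transitive Anosov flows on manifolds of any dimensions. There is a $C^0$-open and $C^\infty$-dense set $\mc G$ of $C^\infty$ time changes of $\alpha_0$ such that each $\alpha\in\mc G$ has the following properties, on $X$ and on every finite cover.
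\begin{enumerate}
\item It is totally Kolmogorov for every Gibbs measure. In particular, it has no measurable or continuous rank one factor.
\item It is not topologically conjugate to a totally Anosov action.
\item If it is $C^0$-close to $\alpha_0$, it is Anosov and cone transitive, and is not $C^1$ conjugate to an algebraic action. If also $\dim Y_i=3$ for all $i$, it is Cartan.
\end{enumerate}
\end{theorem}

The next theorem needs no genericity or smallness. It shows that the examples of \cite{Vin} and \cite{MS} themselves have no continuous or measurable rank one factors.

\begin{theorem}\label{thm:factors}
Let $\alpha$ be any $C^\infty$ time change of a product of $k$ transitive Anosov flows, let $\mu$ be a Gibbs measure, and let $L\subset\R^k$ be a hyperplane. If $\alpha$ has a $\mu$-measurable or continuous rank one factor with kernel $L$, then it has a $C^\infty$ rank one factor with kernel $L$.
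\end{theorem}

Our last theorem gives counterexamples whose orbit foliations differ from those of all products and all algebraic Anosov actions. An \emph{orbit equivalence} is a homeomorphism carrying orbits onto orbits.

\begin{theorem}\label{thm:exotic}
For every $k\ge2$ there is a real analytic, volume preserving, cone transitive Cartan action of $\R^k$ on a manifold of dimension $3k+4$ whose lift to every finite cover
\begin{enumerate}
\item is totally Kolmogorov with respect to volume, and
\item is not orbit equivalent to any totally Anosov action.
\end{enumerate}
In particular, no time change of this action is totally Cartan.
\end{theorem}

Section \ref{sec:remarks} discusses the versions of Conjecture \ref{conj} which these examples leave standing.

\section{Cocycles, time changes and periods}

As in \cite{Vin}, we produce time changes from cocycles. Let $\alpha_0:\R^k\curvearrowright X$ have generating vector fields $Z_1,\dots,Z_k$.

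\begin{definition}
An action $\alpha$ is a \emph{time change} of $\alpha_0$ if $\alpha(a)x=\alpha_0(\varphi(a,x))x$, where $\varphi$ is $C^\infty$ and each $\varphi(\cdot,x)$ is a diffeomorphism of $\R^k$ fixing $0$. We write $\beta(\cdot,x)$ for the inverse of $\varphi(\cdot,x)$, and $B(x)=d_t\beta(0,x)$.
\end{definition}

Thus $\alpha(\beta(t,x))x=\alpha_0(t)x$. By \cite[Lemma 2.3]{Vin}, $\beta$ is a cocycle over $\alpha_0$:
\[
\beta(t+s,x)=\beta(t,x)+\beta(s,\alpha_0(t)x).
\]
Hence $d_t\beta(t,x)=B(\alpha_0(t)x)$, and the columns $b_i$ of $B$ satisfy
\begin{equation}\label{eq:closed}
Z_ib_j=Z_jb_i .
\end{equation}
The converse is a variant of \cite[Lemma 2.4]{Vin}.

\begin{lemma}\label{lem:tc}
Every $C^\infty$ map $B:X\to\GL(k,\R)$ satisfying \eqref{eq:closed} comes from a time change $\alpha$, which is real analytic if $\alpha_0$ and $B$ are. The maps $\varphi(\cdot,x)$ are uniformly bi-Lipschitz, and
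\begin{equation}\label{eq:close}
|\varphi(a,x)-a|\le\delta|a|,\qquad\text{where }\delta=\sup\|B^{-1}-I\|.
\end{equation}
If $\alpha_0$ preserves a probability $\mu_0$, then $\alpha$ preserves the normalization $\mu$ of $|\det B|\mu_0$, and $\mu$ is ergodic if $\mu_0$ is.
\end{lemma}

\begin{proof}
The form $B(\alpha_0(t)x)\,dt$ on $\R^k$ is closed. Its primitive $\beta(\cdot,x)$ vanishing at $0$ is a cocycle. The derivative of $\beta(\cdot,x)$ and its inverse are bounded, so $\beta(\cdot,x)$ is a bi-Lipschitz diffeomorphism by Hadamard's global inverse theorem. Its inverse satisfies \eqref{eq:close}. The cocycle identity gives $\varphi(a+b,x)=\varphi(b,x)+\varphi(a,\alpha(b)x)$, so $\alpha$ is an action. It is generated by the fields $\sum_i(B^{-1}a)_iZ_i$, which proves the statement on analyticity.

In a flow box, $\mu_0$ is the product of $dt$ and a transverse measure. The substitution $a=\beta(t,x)$ turns $|\det B|\,dt$ into $da$, so $\mu$ is $\alpha$-invariant. The two systems have the same orbits and the same null sets.
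\end{proof}

Let $f$ be a transitive Anosov flow on $Y$ and let $u:Y\to\R^k$ be $C^\infty$. It generates the cocycle $\theta(r,y)=\int_0^ru(f_sy)\,ds$. The \emph{periods} of $u$ are its integrals $\int_\gamma u$ over the periodic orbits $\gamma$. We denote by $P(u)$ the closed subgroup of $\R^k$ which they generate. We use the Liv\v sic theorem for abelian Lie groups, with its smooth regularity statement.

\begin{theorem}[\cite{Liv,LMM}]\label{thm:livsic}
There is a $C^\infty$ map $h:Y\to\R^k/P(u)$ such that $h(f_ry)-h(y)=\theta(r,y)$ modulo $P(u)$.
\end{theorem}

Call a time change of a product action \emph{split} if $B(x)=(u_1(x_1),\dots,u_k(x_k))$ for some functions $u_i:Y_i\to\R^k$. The first step of the following proof is the decomposition of cocycles due to Maldonado and Son \cite[Section 3]{MS}. We include an argument for completeness.

\begin{lemma}\label{lem:split}
Every time change $\alpha$ of a product of transitive Anosov flows is $C^\infty$ conjugate to a split one, by a conjugacy which identifies the Gibbs measures. The periods of $u_i$ are those of $b_i$, with the coordinates other than $x_i$ fixed arbitrarily.
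\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. If $\gamma$ is a periodic orbit of $f^1$ and $j\ge2$, then $Z_j\int_\gamma b_1(\cdot,x')=\int_\gamma Z_1b_j(\cdot,x')=0$. By transitivity, $\int_\gamma b_1(\cdot,x')$ is independent of $x'$. Put $u_1=b_1(\cdot,x_0')$ for some $x'_0$. For each $x'$, Theorem \ref{thm:livsic} gives a unique smooth solution of $Z_1H_1(\cdot,x')=b_1(\cdot,x')-u_1$ which vanishes at a chosen point of $Y_1$. The solution operator is linear, and is $C^\infty$-continuous by the open mapping theorem, so $H_1$ is smooth on $X$. The columns $b_j-Z_jH_1$ still satisfy \eqref{eq:closed}. The first is $u_1$, so the others are killed by $Z_1$ and do not depend on $x_1$. By induction, there is a smooth $H:X\to\R^k$ with
\begin{equation}\label{eq:split}
b_i=u_i(x_i)+Z_iH\qquad(1\le i\le k).
\end{equation}

We must make the matrix $(u_1,\dots,u_k)$ invertible. Let $\theta_i$ be the cocycle generated by $u_i$, and let $\theta(t,x)=\sum_i\theta_i(t_i,x_i)$. The average $u_i^T=T^{-1}\theta_i(T,\cdot)$ is smoothly cohomologous to $u_i$. By multilinearity and Stokes' theorem,
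\[
T^k\det(u_1^T(x_1),\dots,u_k^T(x_k))=\int_{[0,T]^k}\det d_t\theta\,dt=\int_{[0,T]^k}\det d_t\beta\,dt+O(T^{k-1}),
\]
uniformly in $x$. Indeed, $\beta-\theta$, $d_t\beta$ and $d_t\theta$ are bounded, so $d\beta^1\wedge\dots\wedge d\beta^k-d\theta^1\wedge\dots\wedge d\theta^k$ has a bounded primitive. The last integral has absolute value at least $T^k\min|\det B|$. After replacing $u_i$ by $u_i^T$ for large $T$ and adjusting $H$, we may thus assume that $\theta$ is the cocycle of a split time change $\alpha'$.

Set $\Theta(x)=\alpha(-H(x))x$. By \eqref{eq:split},
\[
\Theta(\alpha_0(t)x)=\alpha\big(\beta(t,x)-H(\alpha_0(t)x)\big)x=\alpha(\theta(t,x))\Theta(x).
\]
So $\Theta$ conjugates $\alpha'$ to $\alpha$, and its inverse is $x\mapsto\alpha'(H(x))x$. Let $\mu'$ and $\mu$ be the Gibbs measures built from the same $\nu_i$. Since $\Theta$ preserves each orbit, $\Theta_*\mu'$ and $\mu$ have the same null sets among unions of orbits. Both are $\alpha$-invariant, so they are equivalent by Fubini's theorem. They are equal by ergodicity.
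\end{proof}

We will want $P(u_i)=\R^k$. The obstruction comes from closed $1$-forms, as it does for toral extensions of hyperbolic systems \cite{PP}.

\begin{lemma}\label{lem:full}
Let $f$ be a transitive Anosov flow on $Y$. There are a $C^0$-continuous function $D:C^\infty(Y,\R^k)\to\R$ and a map $w\in C^\infty(Y,\R^k)$, real analytic if $Y$ is, such that:
\begin{enumerate}
\item for each $u$, we have $D(u+\ve w)\ne0$ for all but finitely many $\ve$;
\item if $D(u)\neq0$, the lift $\hat u$ of $u$ to any finite cover satisfies $P(\hat u)=\R^k$.
\end{enumerate}
The number $D(u)$ depends only on the periods of $u$.
\end{lemma}

\begin{proof}
There are infinitely many periodic orbits, so we can choose linearly independent formal real combinations $z_1,\dots,z_k$ of them which vanish in $H_1(Y;\R)$. Put $D(u)=\det(\int_{z_1}u,\dots,\int_{z_k}u)$. Distinct periodic orbits are disjoint, so some $w$ has $D(w)\ne0$. On an analytic manifold, analytic maps are $C^0$-dense, and we take $w$ analytic. The polynomial $\ve\mapsto D(u+\ve w)$ has leading coefficient $D(w)$, which gives (1).

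The lift of $f$ to a finite cover is Anosov with dense periodic orbits, and so is transitive. Let $Z$ be its generator. If $P(\hat u)\ne\R^k$, some linear functional $\xi\neq0$ maps $P(\hat u)$ into $\Z$. With $h$ from Theorem \ref{thm:livsic}, $\omega=d(\xi\circ h)$ is a closed $1$-form with $\omega(Z)=\xi\circ\hat u$. Lift $\omega$ to a finite regular cover of $Y$ and average it over the deck group. We obtain a closed form on $Y$ whose value on the generator of $f$ is $\xi\circ u$. Hence $\xi(\int_{z_j}u)=0$ for all $j$, and $D(u)=0$.
\end{proof}

\section{Anosov elements and walls of compact orbits}

We first check that small time changes retain the hyperbolicity we need.

\begin{lemma}\label{lem:anosov}
Let $TX/T\mc O=N_1\oplus\dots\oplus N_m$ be a continuous $\alpha_0$-invariant splitting. Let $S=-S$ be a nonempty finite subset of $\R^k$, each element of which uniformly contracts or uniformly expands each $N_j$. Let $\alpha$ be a time change for which $\delta$ in \eqref{eq:close} is sufficiently small.
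\begin{enumerate}
\item The elements of $S$ are Anosov for $\alpha$.
\item If the $N_j$ are lines, and for all $j\ne j'$ some element of $S$ contracts $N_j$ and expands $N_{j'}$, then $\alpha$ is Cartan.
\item If $\alpha(a)$ is ergodic for some $a\in S$ and some measure of full support, then $\alpha$ is cone transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
On $TX/T\mc O$, the derivative of $\alpha(a)$ at $x$ is that of $\alpha_0(t)$ with $t=\varphi(a,x)$. Since $\|d\alpha_0(t)\|\le Ce^{C|t|}$, estimate \eqref{eq:close} shows that each $a\in S$ contracts and expands the same $N_j$ for $\alpha$ as for $\alpha_0$.

Choose a continuous linear lift $\iota:N_j\to TX$ and $a\in S$ contracting $N_j$. For $v\in N_j$, the vectors $d\alpha(-na)\,\iota(d\alpha(na)v)$ converge geometrically. This is because consecutive terms differ by vectors in $T\mc O$, where $d\alpha$ preserves the frame of generators. The limit is the only lift of $v$ which tends to $0$ under $d\alpha(na)$. These limits form a continuous $\alpha$-invariant subbundle $E_j$ lifting $N_j$, which proves (1). In the situation of (2), $E_j$ is the intersection of the bundles $E^s_a$ over those $a\in S$ which contract it. For (3), some forward orbit of $\alpha(a)$ is dense, and the Anosov elements form an open cone.
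\end{proof}

Vinhage detects non-homogeneity by comparing Lyapunov exponents on two compact orbits. We need a topological version of this comparison.

\begin{definition}
Let $O$ be a compact orbit through $p$, for an Anosov action or a time change of one. The lattice $\Stab(p)$ acts on $T_pX/T_pO$ by commuting linear maps. The logarithms of the moduli of the joint eigenvalues extend to linear functionals on $\R^k$, the \emph{exponents} of $O$. Their kernels are the \emph{walls} of $O$.
\end{definition}

For an Anosov action the exponents are nonzero, since $\Stab(p)$ contains an Anosov element. For a time change, $\beta(\cdot,p)$ restricts to an isomorphism of stabilizers which respects their actions on $T_pX/T_pO$. So in both cases the walls are hyperplanes. They do not change when $O$ is lifted to a finite cover.

\begin{lemma}\label{lem:walls}
\leavevmode
\begin{enumerate}
\item All compact orbits of a totally Anosov action have the same walls.
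\item Let $\Theta$ be an orbit equivalence between two actions as above, and let $O$ be a compact orbit. Some linear automorphism of $\R^k$ carries the walls of $O$ onto those of $\Theta(O)$. If $\Theta$ is a conjugacy, the walls are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. Suppose two finite families of hyperplanes separate the same pairs of points in a set whose directions are dense. Then the families are equal. Otherwise, we could take two points on opposite sides of a hyperplane belonging to only one family, with directions close to a generic direction in that hyperplane.

(1) For an Anosov element $a$, let $Q_a$ be the projection onto $E^s_a$ along $T\mc O\oplus E^u_a$. It is continuous and commutes with $d\alpha$. If $b$ is also Anosov, then $Q_a$ preserves $E_b^s$ and $E_b^u$, since these consist of the vectors which tend to $0$ under forward and backward iteration of $b$. So $Q_a$ commutes with $Q_b$, and the projection $Q_aQ_b$ has constant rank. It follows that $E_a^s=E_b^s$ holds everywhere or nowhere. On a compact orbit, it holds exactly when no wall separates $a$ from $b$. Now apply the observation.

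(2) The map $\Theta$ induces an isomorphism from $\pi_1(O)=\Stab(p)$ to $\Stab(\Theta(p))$, which is the identity for a conjugacy. Use its linear extension to identify the two acting groups. Then $\Theta$ conjugates the holonomy germs $g_a$, $a\in\Stab(p)$, of the two foliations.

If $a$ lies on no wall, $g_a$ is hyperbolic. The germ of its local stable manifold is defined topologically, as the set of points whose forward orbits stay near the fixed point. Two such elements $a,b$ have the same local stable manifold if and only if no wall separates them. In one direction, compare tangent spaces. In the other, $g_b$ commutes with $g_a$, so it preserves the local stable manifold of $g_a$. It contracts that manifold because the stable subspaces agree, and the same holds with $a$ and $b$ exchanged. Apply the observation to the lattice points lying on no wall of either orbit.
\end{proof}

\section{Rank one factors and the Hopf argument}\label{sec:hopf}

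An element of a time changed product can have zero exponents in all factors but one. We show that a single factor with nonzero exponents suffices, because its stable and unstable foliations produce invariance under all of its periods. The following class of functions lets us treat mixing and the K-property together.

\begin{definition}
Let $\alpha$ preserve a probability $\mu$, and let $a\ne0$. A sequence $a_n$ \emph{has direction} $a$ if $|a_n|\to\infty$ and $a_n/|a_n|\to a/|a|$. A bounded Borel function $F$ is an \emph{$a$-tail function} if either
\begin{enumerate}
\item[(i)] $F$ is measurable with respect to the Pinsker $\sigma$-algebra of $\alpha(a)$, or
\item[(ii)] $F=TT^*g$, where $g$ is bounded and $T$ is the weak limit on $L^2(\mu)$ of the Koopman operators of a sequence with direction $a$.
\end{enumerate}
\end{definition}

Every bounded $\alpha(a)$-invariant function satisfies (i). We use the following description of the Pinsker algebra.

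\begin{theorem}[{\cite[Theorem B]{LY}}]\label{thm:LY}
Let $g$ be a $C^2$ diffeomorphism of a closed manifold preserving a Borel probability. Modulo null sets, the Pinsker $\sigma$-algebra of $g$ consists of the measurable unions of stable sets $\{q:\limsup_{n\to\infty}\frac1n\log d(g^np,g^nq)<0\}$. The same holds with unstable sets.
\end{theorem}

The treatment of weak limits in the next lemma is due to Babillot \cite{Bab} and Coud\`ene \cite{Cou}.

\begin{lemma}\label{lem:tail}
\leavevmode
\begin{enumerate}
\item If all $a$-tail functions are almost everywhere constant, for all $a\ne0$, then $\alpha$ is totally Kolmogorov.
\item If an $a$-tail function is pulled back from a factor of the $\R^k$-action, it is an $a$-tail function of that factor.
\item For every $a$-tail function $F$, there are a sequence $a_n$ with direction $a$ and a conull set $\Omega$ with the following property. If $p,q\in\Omega$, and either $d(\alpha(a_n)p,\alpha(a_n)q)$ or $d(\alpha(-a_n)p,\alpha(-a_n)q)$ decays exponentially in $|a_n|$, then $F(p)=F(q)$.
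\end{enumerate}
\end{lemma}

\begin{proof}
(1) Triviality of the Pinsker algebra is the K-property. If $\alpha$ is not mixing, compactness gives a sequence with some direction $a$ whose weak limit $T$ is nonzero on the functions of mean zero. Then $TT^*g\ne0$ for some bounded $g$ of mean zero. Since $TT^*g$ has mean zero, it is not constant.

(2) The Pinsker algebra of a factor is its intersection with the Pinsker algebra of the whole system. Conditional expectation onto a factor commutes with $T$ and $T^*$.

(3) In case (i), apply Theorem \ref{thm:LY} with $a_n=na$. In case (ii), consider the functions which, on some conull set, agree at all pairs with $d(\alpha(a_n)p,\alpha(a_n)q)\to0$. They form a closed subspace of $L^2(\mu)$, since convergence in $L^2$ gives almost everywhere convergence along a subsequence. If $g'$ is continuous, Mazur's lemma expresses $Tg'$ as an almost everywhere limit, as $m\to\infty$, of convex combinations of the functions $g'\circ\alpha(a_n)$, $n\ge m$. So the subspace contains $Tg'$, and hence the whole range of $T$. The same applies to $T^*$ and the sequence $-a_n$. The acting group is abelian, so $TT^*=T^*T$, and $F$ lies in both ranges.
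\end{proof}

We now fix a setting which covers all of our examples. Let $\alpha_0:\R^k\curvearrowright(X,\mu_0)$ admit a smooth equivariant map $x\mapsto(x_1,\dots,x_k)$ onto a product of transitive Anosov flows, taking $\mu_0$ to a product $\nu_1\times\dots\times\nu_k$ of equilibrium states. Let $(\alpha,\mu)$ be a time change with $B(x)=(u_1(x_1),\dots,u_k(x_k))$. Write $\theta_i$, $P_i$ and $h_i$ for the cocycle, period group and Liv\v sic map of $u_i$, and fix a Borel lift $\tilde h_i:Y_i\to\R^k$ of $h_i$.

Each $\nu_i$ is ergodic, has full support, and has local product structure: in a flow box over a small rectangle, it is equivalent to the product of a measure on the stable side, a measure on the unstable side, and Lebesgue measure along the flow \cite{BR,Hay}.

Put $\bar u_i=\int u_i\,d\nu_i$. Since $\det B$ has constant sign, $\det(\bar u_1,\dots,\bar u_k)=\int\det B\,d\mu_0\neq0$. Let $c_1(a),\dots,c_k(a)$ be the coordinates of $a$ in the basis $\bar u_1,\dots,\bar u_k$. The Birkhoff theorem in each factor gives $\beta(t,x)=\sum_it_i\bar u_i+o(|t|)$ for almost every $x$. As $\varphi(\cdot,x)$ is bi-Lipschitz, for these $x$ we get
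\begin{equation}\label{eq:drift}
\varphi_i(a,x)=c_i(a)+o(|a|)\qquad\text{as }a\to\infty .
\end{equation}

Say that $Y_i$ \emph{splits off} if $(X,\alpha_0,\mu_0)$ is the product of $(Y_i,f^i,\nu_i)$ with an action of the remaining coordinates on a manifold $X'$, and the $x_j$ with $j\neq i$ are functions on $X'$. For a function $F$ on $X$, define
\[
\widetilde F(x,v)=F(\alpha(-v)x),\qquad (x,v)\in X\times\R^k .
\]
The next lemma adapts Brin's holonomy argument for group extensions \cite{Brin}.

\begin{lemma}\label{lem:key}
Suppose that $Y_i$ splits off, $c_i(a)\ne0$, and $F$ is an $a$-tail function. Then:
\begin{enumerate}
\item $F\circ\alpha(b)=F$ almost everywhere, for every $b\in P_i$;
\item $\widetilde F(x,v+\tilde h_i(x_i))$ agrees almost everywhere with a function independent of $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(y,x')\in Y_i\times X'$, and drop the index $i$ from $Y,f,\nu,\theta,P$ and $h$. Take $a_n$ and $\Omega$ from Lemma \ref{lem:tail}(3). That statement is symmetric under $a_n\mapsto-a_n$, so we may assume $c_i(a_n)/|a_n|$ has a positive limit. For $z$ on the strong stable, respectively strong unstable, leaf of $y$, put
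\[
\Delta^s(y,z)=\lim_{r\to+\infty}\big(\theta(r,y)-\theta(r,z)\big),\qquad
\Delta^u(y,z)=\lim_{r\to-\infty}\big(\theta(r,y)-\theta(r,z)\big).
\]
The convergence is exponential, and is uniform for pairs on a common local leaf.

Suppose that $(y,x')$ satisfies \eqref{eq:drift}, $z\in W^s(y)$ and $v\in\R^k$. Consider
\[
p=\alpha(-v)(y,x'),\qquad q=\alpha(-v-\Delta^s(y,z))(z,x').
\]
Let $t=\varphi(a_n-v,(y,x'))$. Since $\beta(t,(y,x'))-\beta(t,(z,x'))=\theta(t_i,y)-\theta(t_i,z)$, we have
\begin{align*}
\alpha(a_n)p&=\alpha_0(t)(y,x'),\\
\alpha(a_n)q&=\alpha\big(\theta(t_i,y)-\theta(t_i,z)-\Delta^s(y,z)\big)\,\alpha_0(t)(z,x').
\end{align*}
The points $\alpha_0(t)(y,x')$ and $\alpha_0(t)(z,x')$ have the same $X'$-coordinate. Hence the distance between $\alpha(a_n)p$ and $\alpha(a_n)q$ is exponentially small in $t_i$, and $t_i$ grows linearly in $|a_n|$ by \eqref{eq:drift}. So $F(p)=F(q)$ whenever $p,q\in\Omega$. The same computation with $-a_n$ handles $z\in W^u(y)$.

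By Fubini's theorem, for almost every $x'$ there is a conull Borel set $Y'\subset Y$ such that, for $y\in Y'$, the point $(y,x')$ satisfies \eqref{eq:drift} and $\alpha(-v)(y,x')\in\Omega$ for almost every $v$. Fix such an $x'$, and define
\[
\Psi(y)=\widetilde F((y,x'),\cdot)\in L^1_{\mathrm{loc}}(\R^k).
\]
Let $\tau_b$ denote the translation $(\tau_bG)(v)=G(v-b)$. The identity $\alpha(\theta(r,y))(y,x')=(f_ry,x')$ and the previous paragraph give
\begin{align}
\Psi(f_ry)&=\tau_{\theta(r,y)}\Psi(y)&&\text{for all }y\text{ and }r,\label{eq:flow}\\
\Psi(z)&=\tau_{\Delta^*(y,z)}\Psi(y)&&\text{for }y,z\in Y',\ z\in W^*(y),\ *=s,u.\label{eq:hol}
\end{align}
We also have $\Delta^*(f_ry,f_rz)=\Delta^*(y,z)-\theta(r,y)+\theta(r,z)$. Together with \eqref{eq:flow}, this extends \eqref{eq:hol} to the flow-invariant conull set $Y''=\{y:f_ry\in Y'\text{ for almost every }r\}$.

For $y,z$ in a small open set $U$, there are a unique $y'\in W^s_{\mathrm{loc}}(y)$ and a unique small $r$ with $f_ry'\in W^u_{\mathrm{loc}}(z)$, and both depend continuously on $(y,z)$. By the local product structure of $\nu$, we have $y,y',z\in Y''$ for $\nu\times\nu$-almost every pair. For such pairs,
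\[
\Psi(z)=\tau_{b(y,z)}\Psi(y),\qquad b(y,z)=\Delta^s(y,y')+\theta(r,y')+\Delta^u(f_ry',z).
\]
The function $b$ is continuous. Fixing a typical $y$, we see that $\Psi$ agrees almost everywhere on $U$ with a continuous map whose values are translates of one function. Since $\nu$ has full support, these local maps glue to a continuous map $\Psi'$ on $Y$, which satisfies \eqref{eq:flow} everywhere.

The group of translations fixing $\Psi'(y)$ is closed. It is locally constant in $y$, hence constant. By \eqref{eq:flow} at periodic points it contains every period, so it contains $P$. Therefore $\tau_{-h(y)}\Psi'(y)$ is well defined, continuous and flow-invariant. By transitivity it is independent of $y$. These conclusions hold for almost every $x'$, which proves (1) and (2).
\end{proof}

\begin{corollary}\label{cor:K}
A split time change of a product of transitive Anosov flows, with $P_i=\R^k$ for all $i$, has only constant tail functions for each Gibbs measure. In particular, it is totally Kolmogorov.
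\end{corollary}

\begin{proof}
Every $Y_i$ splits off, and every $a\ne0$ has some $c_i(a)\ne0$. By Lemma \ref{lem:key}(1), an $a$-tail function is invariant under the whole action. The action is ergodic because the product action is.
\end{proof}

When the groups $P_i$ are smaller, we apply Lemma \ref{lem:key} a second time, to the periods themselves.

\begin{proof}[Proof of Theorem \ref{thm:factors}]
By Lemma \ref{lem:split}, we may assume that $\alpha$ is split. Since $\mu$ has full support, either hypothesis gives a bounded $L$-invariant function $F$ which is not almost everywhere constant. Let $J$ be the set of indices $i$ for which $F$ satisfies both conclusions of Lemma \ref{lem:key}. If $F$ is invariant under $\alpha(b)$ with $b\ne0$, it is a $b$-tail function, so $c_j(b)=0$ for every $j\notin J$. Thus
\begin{equation}\label{eq:J}
c_j(L)=0\quad\text{and}\quad c_j(P_i)=0\qquad\text{for all }j\notin J,\ i\in J.
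\end{equation}

Suppose first that some $j$ is not in $J$. Then $L=\ker c_j$, and so $j$ is the only such index. By \eqref{eq:J}, $g(x)=\sum_{i\ne j}c_j(h_i(x_i))$ is a well-defined smooth real function. Integrating $\det B$ over the variables other than $x_j$ shows that
\[
c_j(u_j(y))=\frac{\det(\bar u_1,\dots,u_j(y),\dots,\bar u_k)}{\det(\bar u_1,\dots,\bar u_k)}>0\qquad\text{for all }y\in Y_j.
\]
Hence $f^j$ has a smooth time change $\psi$ with $\psi_{c_j(\theta_j(r,y))}(y)=f^j_r(y)$. Put $\pi(x)=\psi_{g(x)}(x_j)$. This is a diffeomorphism in $x_j$ when the other variables are fixed, so it is a submersion. Moreover, $\pi(\alpha_0(t)x)=\psi_{c_j(\beta(t,x))}(\pi(x))$, which says that $\pi\circ\alpha(a)=\psi_{c_j(a)}\circ\pi$.

Suppose now that $J$ contains every index. Then $\widetilde F(x,v+\sum_i\tilde h_i(x_i))$ is independent of each $x_i$, so it agrees almost everywhere with a function $G(v)$. This function is nonconstant, and is invariant under translation by $L$ and by $P=P_1+\dots+P_k$. Writing $L=\ker\sigma$, we conclude that $\sigma(P)$ is not dense in $\R$. It is also nonzero, since otherwise each $\sigma\circ u_i$ would be a coboundary and $\sigma$ would vanish on the basis $\bar u_i$. Rescale $\sigma$ so that $\sigma(P)=\Z$. Then $\pi(x)=\sum_i\sigma(h_i(x_i))$ is a smooth map to $\R/\Z$ with $\pi(\alpha(a)x)=\pi(x)+\sigma(a)$. It is therefore a submersion, and defines a $C^\infty$ rank one factor with kernel $L$.
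\end{proof}

\section{Construction of the examples}

We begin with products.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $D_i$ and $w_i$ from Lemma \ref{lem:full} for the flow $f^i$. Let $\mc G$ consist of the time changes with $D_i(b_i)\ne0$ for all $i$, where the coordinates other than $x_i$ are fixed. This set is $C^0$-open. Replacing each $b_i$ by $b_i+\ve w_i(x_i)$ preserves \eqref{eq:closed}, and preserves invertibility for small $\ve$. So $\mc G$ is $C^\infty$-dense.

For (1) and (2), Lemma \ref{lem:split} lets us assume that $\alpha\in\mc G$ is split. Every finite cover of $X$ is covered by a product of finite covers $\hat Y_i$ of the $Y_i$. The normalized lift of $\nu_i$ is the equilibrium state of the lifted potential, and $P(\hat u_i)=\R^k$ by Lemma \ref{lem:full}. The totally Kolmogorov property passes to factors, so (1) follows from Corollary \ref{cor:K}.

The stabilizer of a compact orbit $\gamma_1\times\dots\times\gamma_k$ has the basis $p_i=\int_{\gamma_i}u_i$. Its walls are the $k$ hyperplanes spanned by all but one of the $p_i$, so they determine the set of lines $\R p_i$. Suppose that $\alpha$, or a lift of it, were conjugate to a totally Anosov action. By Lemma \ref{lem:walls}, this set of lines would not depend on the orbit. Varying only $\gamma_1$, we would find that $P_1$ lies in a line. This contradicts $P_1=\R^k$ and proves (2).

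For (3), apply Lemma \ref{lem:anosov} to the stable and unstable bundles of the $k$ flows, with $S=\{\pm1\}^k$. An algebraic action $C^1$ conjugate to $\alpha$ would be Anosov, hence totally Anosov, which (2) excludes.
\end{proof}

For Theorem \ref{thm:exotic}, we build a torus bundle over a product. Its compact orbits will have four walls in a pencil, with a cross-ratio that varies from orbit to orbit. The bundle is a modification of Tomter's quaternionic examples \cite{Tom}. We twist the lattice by a homomorphism to $\Z$, in the spirit of Ghys' deformations of geodesic flows \cite{Ghys}.

Let $x\mapsto x^*$ denote Galois conjugation in $\Q(\sqrt2)$, and put
\[
\Lambda=\left\{\begin{pmatrix}x&y\\3y^*&x^*\end{pmatrix}:x,y\in\Z[\sqrt2]\right\},\qquad
\Lambda_0=\{(x,x^*):x\in\Z[\sqrt2]\}.
\]
These are lattices in $M_2(\R)$ and in the space $\R^2$ of row vectors. The first is an order in the quaternion algebra $\Q\Lambda=(2,3)_\Q$, which is a division algebra because $2$ is not a square modulo $3$. Hence $\Lambda\cap\SL(2,\R)$ is a cocompact lattice \cite[Chapter 5]{SKatok}. Write $d_t=\operatorname{diag}(e^t,e^{-t})$, $\ell=\log(3+2\sqrt2)$ and $A=d_\ell$. Then $A\in\Lambda\cap\SL(2,\R)$ and $\Lambda_0A=\Lambda_0$.

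Choose a torsion-free subgroup $\Gamma_1$ of finite index in $\Lambda\cap\SL(2,\R)$. It is a surface group, so there is a surjective homomorphism $\kappa_1:\Gamma_1\to\Z$. A partition of unity gives a smooth function $\eta_1$ on $\SL(2,\R)$ with $\eta_1(\gamma g)=\eta_1(g)+\ell\kappa_1(\gamma)$. Its derivative along the flow $g\mapsto gd_t$ is $\Gamma_1$-invariant, hence bounded. For a large integer $N$, set
\[
\Gamma=\kappa_1^{-1}(N\Z),\qquad\kappa=\kappa_1/N:\Gamma\to\Z,\qquad\eta=\eta_1/N .
\]
Then $\kappa$ is onto, $\eta(\gamma g)=\eta(g)+\ell\kappa(\gamma)$ for $\gamma\in\Gamma$, and the cocycle $\zeta(t,g)=\eta(gd_t)-\eta(g)$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta(t,g)|\le|t|/2 .
\end{equation}

Let $M$ be the quotient of $\SL(2,\R)\times\R\times(\R^2/\Lambda_0)\times(M_2(\R)/\Lambda)$ by the free, properly discontinuous and cocompact action of $\Gamma\times\Z$ given by
\[
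(\gamma,n)\cdot(g,s,z,m)=\big(\gamma g,\ s+n\ell,\ zA^n,\ \gamma mA^{n+\kappa(\gamma)}\big).
\]
The formula $(g,s,z,m)\mapsto(gd_{t_1},s+t_2,z,m)$ defines an $\R^2$-action on $M$. Forgetting $m$ makes $M$ a $\mathbb T^4$-bundle over $Y_1\times Y_2$. Here $Y_1=\Gamma\backslash\SL(2,\R)$ carries the diagonal flow, and $Y_2$ carries the suspension flow of a hyperbolic automorphism of $\R^2/\Lambda_0$. Both flows are Anosov and preserve volume.

Let $Y_3,\dots,Y_k$ be copies of $Y_2$, and let $\alpha_0$ be the resulting $\R^k$-action on
\[
X=M\times Y_3\times\dots\times Y_k .
\]
It is real analytic and preserves the volume $\mu_0$ given by the Haar measures, and $\dim X=3k+4$. Finally, put $u_i=e_i+\ve w_i$, where $e_i$ is the standard basis and $w_i$ is the analytic map of Lemma \ref{lem:full}. Take $\ve\neq0$ small, so that $D_i(u_i)\ne0$ for all $i$. Let $\alpha$ be the time change of $\alpha_0$ with $B(x)=(u_1(x_1),\dots,u_k(x_k))$. By Lemma \ref{lem:tc}, it is real analytic and preserves a volume $\mu$.

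\begin{proof}[Proof of Theorem \ref{thm:exotic}]
\emph{The action is Cartan.} For tangent vectors $\dot z$ and $\dot m$ to the two tori at $(g,s,z,m)$, the expressions
\[
\dot z\,d_{-s}\qquad\text{and}\qquad g^{-1}\dot m\,d_{-s-\eta(g)}
\]
are invariant under $\Gamma\times\Z$. Their entries therefore define frames for these directions on $M$. Add the two left-invariant horocyclic fields and the corresponding frames on $Y_3,\dots,Y_k$. We obtain $2k+4$ vector fields spanning a complement to $T\mc O$. The derivative of $\alpha_0(t)$ is diagonal in this frame, and the logarithms of its entries are
\begin{equation}\label{eq:rates}
\pm2t_1,\qquad\pm t_i\quad(2\le i\le k),\qquad\pm t_1\pm\big(t_2+\zeta(t_1,g)\big).
\end{equation}
The last four belong to the $\mathbb T^4$-fibers.

Let $S$ consist of the vectors $(\pm4,\pm1,\pm1,\dots,\pm1)$ and $(\pm1,\pm4,\pm1,\dots,\pm1)$. By \eqref{eq:zeta}, each expression in \eqref{eq:rates} grows or decreases linearly along the ray through each element of $S$, uniformly in $g$. For the last four, the sign is that of the $t_1$ term on the first family, and that of the $t_2$ term on the second. So the $2k+4$ sign patterns on $S$ are distinct. By Lemma \ref{lem:anosov}, $\alpha_0$ is Cartan, and so is $\alpha$ for small $\ve$.

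\smallskip
\emph{The action is totally Kolmogorov.} We are in the setting of Section \ref{sec:hopf}. Let $F$ be an $a$-tail function, and suppose first that $(c_1(a),c_2(a))\ne(0,0)$. By the Birkhoff theorem there is a constant $\bar\zeta$ with $\zeta(t,g)=\bar\zeta t+o(|t|)$ for almost every $g$. One of the four numbers $\pm c_1(a)\pm(c_2(a)+\bar\zeta c_1(a))$ is negative. Let $V$ be the corresponding frame field. On each fiber, its flow is a translation flow in the direction $gE_{pq}$, where $E_{pq}$ is a fixed matrix unit. This flow preserves $\mu$, whose conditional measures on the fibers are Haar.

Points in one fiber have the same function $\varphi(\cdot,x)$. By \eqref{eq:drift} and \eqref{eq:rates}, in almost every fiber, two points on a $V$-orbit approach each other exponentially along any sequence with direction $a$. By Lemma \ref{lem:tail}(3), $F$ is invariant under the flow of $V$.

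We claim that this flow is ergodic on almost every fiber. The trace form is nondegenerate and integral on $\Lambda$. So each nontrivial character of the fiber has the form $m\mapsto\exp(2\pi\sqrt{-1}\,\tr(m\lambda))$ with $0\ne\lambda\in\Q\Lambda$. It is invariant under the flow only if
\[
\tr(gE_{pq}\lambda)=(\lambda g)_{qp}=0 .
\]
Since $\Q\Lambda$ is a division algebra, $\lambda$ is invertible, and this equation defines a null set of $g$. There are countably many $\lambda$, so the claim follows.

Thus $F$ descends to $Y_1\times\dots\times Y_k$. It is constant by Lemma \ref{lem:tail}(2) and Corollary \ref{cor:K}. Applied to $\alpha$-invariant functions, this shows that $\alpha$ is ergodic.

If instead $c_1(a)=c_2(a)=0$, then $c_i(a)\ne0$ for some $i\ge3$. The factor $Y_i$ splits off and $P_i=\R^k$. By Lemma \ref{lem:key}, $F$ is $\alpha$-invariant, hence constant. So $\alpha$ is totally Kolmogorov by Lemma \ref{lem:tail}(1), and cone transitive by Lemma \ref{lem:anosov}(3).

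The zero section gives $\pi_1(X)=\Lambda\rtimes\prod_i\pi_1(Y_i)$. A subgroup of finite index contains $n\Lambda\rtimes\prod_i\pi_1(\hat Y_i)$ for some $n\ge1$ and some finite covers $\hat Y_i$. The corresponding cover of $X$ is the pullback to $\prod_i\hat Y_i$ of the bundle with fiber $M_2(\R)/n\Lambda$. The characters of this fiber still come from $\Q\Lambda$, and $P(\hat u_i)=\R^k$ by Lemma \ref{lem:full}. The argument above therefore applies to this cover. Passing to factors gives (1) for all finite covers.

\smallskip
\emph{There is no totally Anosov model.} Since $\alpha$ and $\alpha_0$ have the same orbits, we may work with $\alpha_0$. By Lemma \ref{lem:walls}, it suffices to find two compact orbits whose families of walls are not linearly equivalent. This also handles finite covers, which do not change the walls.

Let $\gamma$ be the square of a nontrivial element of $\Gamma$. Then $\gamma g=gd_T$ for some $g\in\SL(2,\R)$ and $T>0$. The point of $M$ represented by $(g,0,0,0)$ is fixed by $(T,0)$ and $(0,\ell)$. Together with periodic points of $Y_3,\dots,Y_k$, it determines a compact orbit $O_\gamma$. Put $\rho=\ell\kappa(\gamma)/T$. Then $\zeta(nT,g)=\rho nT$ for $n\in\Z$, and $|\rho|\le1/2$ by \eqref{eq:zeta}. By \eqref{eq:rates}, the walls of $O_\gamma$ are the $k+2$ distinct hyperplanes
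\[
t_i=0\quad(1\le i\le k),\qquad t_2=(1-\rho)t_1,\qquad t_2=(-1-\rho)t_1 .
\]
Exactly one quadruple of these meets in codimension two, namely the four which contain $\{t_1=t_2=0\}$. Their slopes $t_2/t_1$ are
\[
\infty,\qquad0,\qquad1-\rho,\qquad-1-\rho .
\]
Having cross-ratio $-1$ in some order is a linear invariant of this quadruple. It holds exactly when one of the three finite slopes is the mean of the other two, that is, when $\rho\in\{0,3,-3\}$. Since $|\rho|\le1/2$, this means $\kappa(\gamma)=0$. The square of a nontrivial commutator has $\kappa(\gamma)=0$, and the square of an element outside $\ker\kappa$ does not. These give the two required orbits.
\end{proof}

\section{Remarks on the examples and the conjecture}\label{sec:remarks}

Theorems \ref{thm:generic} and \ref{thm:exotic} show that Conjecture \ref{conj} cannot be repaired by excluding continuous or measurable factors. Nor does it help to assume large rank, analyticity, an invariant volume, and the K-property for every nonzero element. They also clarify the hypotheses of \cite{KalSp}. That paper classifies totally Cartan actions of $\R^k$, $k\ge3$, which preserve an ergodic measure of full support and whose one-parameter subgroups are transitive. Our examples show that ``totally Cartan'' cannot be replaced there by ``Cartan''.

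Cartan actions which are not totally Cartan appear already in \cite{SV} and \cite{Vin}. Maldonado and Son \cite{MS} characterize the totally Anosov time changes of products of $3$-dimensional flows. In Theorem \ref{thm:exotic}, the failure of the totally Anosov property is a feature of the orbit foliation, so no choice of parameterization removes it.

All of our examples are nevertheless time changes of actions with smooth rank one factors. They do not answer Questions 1 and 2 of \cite{Vin}, which exclude this possibility. They also leave open the conjecture for totally Anosov actions and for $\Z^k$-actions. In the latter setting, Damjanovi\'c and Zhang \cite{DZ} have shown that a large class of smooth rank one factors is stable.

Finally, Theorem \ref{thm:factors} suggests that the regularity required of a rank one factor may matter little in general.

\begin{question}
Let $\alpha$ be a volume preserving Anosov $\R^k$-action for which some hyperplane is not ergodic. Does a finite cover of $\alpha$ have a $C^\infty$ rank one factor?
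\end{question}

\end{document}
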